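\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{mtheorem}{Theorem}
\newtheorem{mcorollary}[mtheorem]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rmk}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\bdy}{\partial}
\newcommand{\Lie}{\mathcal{L}}
\DeclareMathOperator{\Int}{int}

\begin{document}
\title{Existence of Submetries on Closed Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every closed smooth manifold of dimension at least three has a Riemannian metric of class $C^{1,1}$ which admits a submetry onto an interval with connected fibers. Consequently, in dimensions at least two, the only closed manifolds without a non-trivial submetry are the surfaces of negative Euler characteristic. This answers a question of Kapovitch and Lytchak for general submetries of closed manifolds.
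\end{abstract}

\maketitle

\section*{Introduction}

Symmetry of a Riemannian metric usually restricts the topology of the underlying manifold. This is classical for isometric group actions, and it remains true for singular Riemannian foliations, where there are no isometries and only the equidistance of the leaves is retained. The most general notion of this kind is due to Berestovskii \cite{Ber}. A map between metric spaces is a \emph{submetry} if it sends each ball onto the ball of the same radius about the image of its center. Equivalently, its fibers form a decomposition into closed, pairwise equidistant sets. Between complete Riemannian manifolds the submetries are exactly the Riemannian submersions \cite{BG}, but in general both the base and the fibers may be singular.

In \cite{KL}, Kapovitch and Lytchak developed the structure theory of submetries $P\colon M\to Y$ defined on a Riemannian manifold. Their standing assumption on the metric is that the curvature is locally bounded on both sides, which holds for all metrics of class $C^{1,1}$. They proved that the fibers are sets of positive reach, that $Y$ is stratified by manifolds, and that $P$ is a Riemannian submersion over an open dense set. When all fibers are manifolds without boundary they call $P$ \emph{transnormal}. Their list of open problems ends with the basic existence question \cite[Question~1.18]{KL}: which manifolds admit non-trivial submetries, or non-trivial transnormal submetries, for some Riemannian metric? We understand \emph{non-trivial} to mean $0<\dim Y<\dim M$.

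When the fibers are smooth there are strong obstructions. Ge and Radeschi \cite{GR} proved that a closed simply connected $4$-manifold with a non-trivial singular Riemannian foliation is a connected sum of copies of $\Sp^4$, $\pm\C P^2$ and $\Sp^2\times\Sp^2$. This excludes the K3 surface, for example. In any dimension, Wang \cite{Wang} showed that if a non-constant smooth function on a closed smooth Riemannian manifold satisfies $|\nabla\phi|^2=b(\phi)$ with $b$ smooth, then its extremal sets are submanifolds and the other level sets are tubes around them. The manifold is then a union of two disk bundles. Conversely, such unions carry functions of this kind (see \cite{QT}).

Less is known when the fibers are allowed to be singular. Any nowhere dense set of positive reach is a fiber of a \emph{local} submetry, defined on a neighborhood of that set \cite[Proposition~6.3]{KL}. Globally, Sukhorebska \cite{Suk} has classified the submetries from the Euclidean plane and the round $2$-sphere onto one-dimensional spaces, and among them there are examples whose singular fibers are curves with endpoints. One may wonder how much of the topological rigidity survives in the presence of such fibers.

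We prove that in dimensions at least three none of it does.

\begin{mtheorem}\label{T: main}
Let $M$ be a closed connected smooth manifold of dimension $n\geq 3$. Then there are a Riemannian metric $g$ of class $C^{1,1}$ on $M$ and a submetry $P\colon (M,g)\to[0,1]$ all of whose fibers are connected.
\end{mtheorem}

Surfaces are easy to treat, so we obtain a complete list:

\begin{mcorollary}\label{C: classification}
A closed connected smooth manifold of dimension at least two admits a non-trivial submetry for some $C^{1,1}$ Riemannian metric if and only if it is not a surface of negative Euler characteristic.
\end{mcorollary}

The construction also shows that Wang's theorem has no topological counterpart in the class $C^{1,1}$:

\begin{mcorollary}\label{C: function}
Every closed connected smooth manifold of dimension at least three carries a $C^{1,1}$ Riemannian metric and a non-constant $C^{1,1}$ function $\phi$, with connected level sets, such that $|\nabla\phi|^2=1-\phi^2$.
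\end{mcorollary}

Two limitations should be stated. Our submetries are not transnormal in general, so the transnormal version of the question is not settled here. Also, our metrics belong to the class in which the question was posed, but we do not know whether they can be chosen $C^\infty$ (see Remark~\ref{R: smooth}).

For the proof we cut $M$ into two handlebodies with handles of index at most $n/2$. We first show that each of them is a tube around a nowhere dense set of positive reach. For a manifold with an open book decomposition one could use two pages for this purpose, but open books are obstructed in even dimensions, for instance by the signature (see \cite{Quinn}). We use instead sets whose local dimension varies. They are thickenings of a polyhedron modeled on Turaev's shadows of $4$-manifolds \cite[Chapter~IX]{Tur}. The boundaries of the two tubes are only $C^{1,1}$ and need not match. In the second step we write down a $C^{1,1}$ metric on a collar in which such a hypersurface is equidistant from a smooth one, after which the tubes can be glued.

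\section{Preliminaries}

In this section we give a criterion for a function to be a submetry, and collect what we need about sets of positive reach and handle decompositions. Manifolds are smooth. A function or metric is $C^{1,1}$ if its first derivatives in smooth charts are locally Lipschitz. We write $d_K$ for the distance function to a set $K$.

\subsection{Submetries onto an interval}

\begin{lemma}\label{L: criterion}
Let $M$ be a closed connected manifold with a $C^{1,1}$ metric, and let $P\colon M\to[0,a]$ be continuous. Assume that $W=P^{-1}((0,a))$ is dense, and that on $W$ the function $P$ is $C^{1,1}$ with $|\nabla P|=1$. Then $P$ is a submetry. If one fiber $L\subset W$ is connected, then all fibers are connected.
\end{lemma}

\begin{proof}
If $P(p)<b<b'<P(q)$, then any curve from $p$ to $q$ has a subarc in $W$ which joins the levels $b$ and $b'$. Its length is at least $b'-b$, so $P$ is $1$-Lipschitz.

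The field $\nabla P$ is locally Lipschitz on $W$, and $P\colon W\to(0,a)$ is proper. Hence each flow line passes through all levels in $(0,a)$. It has unit speed, so it extends continuously to the levels $0$ and $a$. Thus for $p\in W$ and $b\in[0,a]$ there is $q\in P^{-1}(b)$ with $d(p,q)\leq|P(p)-b|$. By density and compactness the same is true for all $p\in M$, and $P$ is a submetry.

The extended flow lines through $L$ define a continuous map $L\times[0,a]\to M$ which sends $L\times\{b\}$ into $P^{-1}(b)$. Its image is closed and contains $W$, so it is onto. Therefore each fiber is a continuous image of $L$.
\end{proof}

\subsection{Sets of positive reach}

Let $K$ be a compact subset of a manifold $Z$ without boundary, equipped with a smooth metric. The set $K$ has \emph{positive reach} if every point of some neighborhood of $K$ has a unique nearest point in $K$. A vector $\nu\in T_qZ$, $q\in K$, is \emph{normal} to $K$ if $\langle\nu,v\rangle\leq0$ for all $v$ in the tangent cone of $K$ at $q$. In particular, a shortest geodesic from $K$ to a point of $Z$ starts in a normal direction.

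\begin{theorem}[see {\cite[Theorem~4.8]{Fed}}, \cite{Ban}, \cite{Kle}]\label{T: reach}
If $K$ has positive reach, then the unit normal vectors of $K$ form a compact subset of $TZ$, and $d_K^2$ is $C^{1,1}$ on a neighborhood of $K$. In this neighborhood and away from $K$, the function $d_K$ is $C^{1,1}$ and $|\nabla d_K|=1$.
\end{theorem}

We will recognize such sets by the following well known test.

\begin{lemma}\label{L: midpoint}
Suppose that there are $C,r_0>0$ such that for all $q,q'\in K$ with $d(q,q')<r_0$, the midpoint $m$ of $q$ and $q'$ satisfies $d_K(m)\leq C\,d(q,q')^2$. Then nearest points in $K$ are unique on $\{d_K<\rho_0\}$, where $\rho_0>0$ depends only on $C$, $r_0$ and a compact subset of $Z$ containing $K$.
\end{lemma}

\begin{proof}
Let $q\neq q'$ be nearest points to $p$, and put $\rho=d_K(p)$ and $l=d(q,q')\leq2\rho$. If $\rho$ is small, the Hessian of $d(p,\cdot)^2$ is at least $1$ on the ball of radius $3\rho$ about $p$. Hence $d(p,m)^2\leq\rho^2-l^2/8$, and
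\[
\rho\leq d(p,m)+d_K(m)\leq\rho-\frac{l^2}{16\rho}+Cl^2 .
\]
This forces $\rho\geq1/(16C)$.
\end{proof}

\begin{definition}\label{D: thin}
A compact set $K\subset Z$ is \emph{thin} if around each of its points there are smooth coordinates $(a,b,c)\in\R^{n_1}\times\R^{n_2}\times\R^{n_3}$, with $n_1,n_2\geq0$ and $n_3\geq1$, in which $K$ is given by
\begin{equation}\label{E: model}
|b|\leq\varphi(a),\qquad c=0,
\end{equation}
for some smooth function $\varphi\geq0$. The point need not be the origin of the chart.
\end{definition}

Submanifolds of positive codimension, with or without boundary, are locally of this form. The function $\varphi$ is allowed to vanish, so the local dimension of a thin set may vary.

\begin{lemma}\label{L: thin}
A thin set is nowhere dense, and has positive reach for every smooth metric.
\end{lemma}

\begin{proof}
The first claim holds because $n_3\geq1$. If $(a,b,0)$ and $(a',b',0)$ satisfy \eqref{E: model}, then their average $(\bar a,\bar b,0)$ satisfies
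\[
|\bar b|\leq\tfrac12\bigl(\varphi(a)+\varphi(a')\bigr)\leq\varphi(\bar a)+C|a-a'|^2 .
\]
Shortening $\bar b$, we see that the average is within $C|a-a'|^2$ of $K$. The Riemannian midpoint of two nearby points differs from their coordinate average by at most a constant times their squared distance. By compactness Lemma~\ref{L: midpoint} applies.
\end{proof}

\subsection{Handlebodies}

We call a compact manifold a \emph{$j$-handlebody} if it is built from the empty set by attaching handles of index at most $j$. We use freely the correspondence between handles and critical points of Morse functions, and the fact that handles can be ordered by index \cite[\S\S3--4]{Mil}. Turning the handles upside down shows that a $j$-handlebody of dimension $d$ is obtained from its boundary, up to homotopy, by attaching cells of dimension at least $d-j$.

We also use Whitney's general position theorems for maps from a closed $i$-manifold to a $d$-manifold (see \cite{Hir}). If $d\geq2i+1$, a generic map is an embedding. If $d\geq2i+2$, homotopic embeddings are isotopic. If $d=2i>0$, a generic map is an immersion whose only multiple points are finitely many transverse double points.

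\section{Distance functions on handlebodies}

In this section we construct one half of the submetry. Throughout, $n\geq3$ and
\[
k=\lfloor n/2\rfloor,\qquad j=k-1,\qquad\text{so that}\quad 2j\leq n-2 .
\]

\subsection{A normal form for handlebodies}

Let $V$ be a compact $(n-2)$-manifold with boundary. Call a smooth function $\psi\colon V\to[0,1]$ \emph{admissible} if $\psi^{-1}(1)=\bdy V$ and $d\psi\neq0$ along $\bdy V$. Put
\[
B(V,\psi)=\{(v,w)\in V\times\C\mid\psi(v)+|w|^2\leq1\}.
\]
This is a compact $n$-manifold with smooth boundary, and it deformation retracts onto $V\times\{0\}$. If $\psi'$ is also admissible, then
\begin{equation}\label{E: change}
(v,w)\longmapsto\Bigl(v,\sqrt{\tfrac{1-\psi'(v)}{1-\psi(v)}}\;w\Bigr)
\end{equation}
is a diffeomorphism $B(V,\psi)\to B(V,\psi')$, because the quotient extends to a smooth positive function on $V$. We therefore often write $B(V)$. We put $w=w_1+\sqrt{-1}\,w_2$.

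The next lemma is a form of the standard desuspension of subcritical handlebodies (compare \cite{Wall}, \cite{Cie}). We include the proof.

\begin{lemma}\label{L: splitting}
Every $n$-dimensional $j$-handlebody is diffeomorphic to $B(V)$ for some $(n-2)$-dimensional $j$-handlebody $V$.
\end{lemma}

\begin{proof}
We use induction on the number of handles. A $0$-handle is $B(D^{n-2})$. Suppose that $V$ and $B(V)$ are $j$-handlebodies, and that a handle of index $1\leq i\leq j$ is attached along a framed sphere $S\cong\Sp^{i-1}$ in $\bdy B(V)$.

Since $i-1<n-2-j$, the sphere $S$ is homotopic in $B(V)\simeq V$ to a map into $\bdy V\times\{0\}$. Since $i<n-j$, the homotopy can be pushed into $\bdy B(V)$, keeping its ends fixed. We have $\dim\bdy V\geq2(i-1)+1$ and $\dim\bdy B(V)\geq2(i-1)+2$. So after an isotopy we may assume that $S\subset\bdy V\times\{0\}$.

The normal bundle of $S$ in $\bdy B(V)$ is the sum of its normal bundle $\nu S$ in $\bdy V$ and the span of $\bdy_{w_1},\bdy_{w_2}$. Written in the given framing, these two vector fields define a map from $\Sp^{i-1}$ to the space of $2$-frames in $\R^{n-i}$. This space is $(n-i-3)$-connected and $i-1\leq n-i-3$, so the map is null-homotopic. Lifting the homotopy to $GL_{n-i}(\R)$, we can deform the framing until it consists of a framing of $\nu S$ followed by $\bdy_{w_1},\bdy_{w_2}$.

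Let $V'$ be obtained from $V$ by attaching an $i$-handle along $S$ with this framing of $\nu S$. Choose an admissible $\psi'$ on $V'$ such that $1/2$ is a regular value, $V=\{\psi'\leq1/2\}$, and there is just one critical point above the level $1/2$, which is non-degenerate and corresponds to the handle. The function $\psi'+|w|^2$ on $B(V',\psi')$ has $1/2$-sublevel set $B(V)$, up to scaling $w$. Above this level it has one critical point, of index $i$. Its attaching sphere is $S$, framed by the framing of $\nu S$ together with $\bdy_{w_1},\bdy_{w_2}$. Hence $B(V')$ is the result of attaching the given handle to $B(V)$.
\end{proof}

For handles of index $k$ this argument breaks down. We place their attaching spheres on a hypersurface of a special kind instead.

\begin{lemma}\label{L: link}
Let $V$ be an $(n-2)$-dimensional $j$-handlebody, and let $L\subset\bdy B(V)$ be a closed $j$-dimensional submanifold. After an isotopy of $L$ and a change of $\psi$, the following hold:
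\begin{enumerate}[(i)]
\item $\psi$ has no critical points outside $V_0=\psi^{-1}(0)$;
\item there are an open subset $U$ of $V$ contained in $V_0$ and a smooth map $\ell\colon U\to\Sp^1\subset\C$ such that $L$ lies in the hypersurface
\[
E=\{(v,\theta)\in U\times\Sp^1\mid\theta^2=\ell(v)\}\subset\bdy B(V,\psi).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Start with an admissible Morse function $\psi$ whose indices are at most $j$. The critical points of the function $w_2$ on $\bdy B(V,\psi)$ are given by $d\psi=0$, $w_1=0$ and $w_2=\pm\sqrt{1-\psi}$. They are non-degenerate, and those with $w_2<0$ have index at most $j$. As $2j<n-1$, we may assume that $L$ misses the descending manifolds of the latter. The upward gradient flow of $w_2$ then moves $L$ into $\{w_2>0\}$.

We identify $\{w\neq0\}\subset\bdy B(V,\psi)$ with $\Int V\times\Sp^1$ by means of $v$ and $\theta=w/|w|$, and write the inclusion of $L$ as $(\pi,\theta)$. After a small isotopy, $\pi\colon L\to\Int V$ is an immersion with at most finitely many transverse double points and no other multiple points. If $\pi(p)=\pi(p')$ and $p\neq p'$, then $\theta(p)\neq\theta(p')$. Deform $\theta$ near $p$ and $p'$, preserving this inequality, until it is constant near each of them and $\theta(p')=-\theta(p)$. This is an isotopy of $L$.

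Now $\theta^2$ descends to a function on $\pi(L)$ which is constant near the double points. It therefore has smooth local extensions. Combining them by a partition of unity and dividing by the absolute value, we get $\ell$ on a neighborhood $U$ of $\pi(L)$ with compact closure in $\Int V$.

Finally, choose $c_0<1$ larger than $\sup_U\psi$ and all critical values of $\psi$. Replace $\psi$ by $\lambda\circ\psi$, where $\lambda=0$ on $[0,c_0]$, $\lambda'>0$ on $(c_0,1]$ and $\lambda(1)=1$. The diffeomorphism \eqref{E: change} preserves $v$ and $\theta$, so (i) and (ii) hold.
\end{proof}

\subsection{Thin spines}

We can now show that a $k$-handlebody is a tube around a thin set.

\begin{prop}\label{P: spine}
Let $N$ be a connected $n$-dimensional $k$-handlebody. Then there are an $n$-manifold $Z$ with a smooth metric, a thin set $K\subset Z$, a smooth vector field $\xi$ on $Z$ and $R>0$ such that:
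\begin{enumerate}[(A)]
\item\label{I: A} $\{d_K\leq R\}$ is compact, and on $\{0<d_K<R\}$ the function $d_K$ is $C^{1,1}$ and $\xi d_K>0$;
\item\label{I: B} if $D\subset\{d_K<R\}$ is a compact domain with smooth boundary, $K\subset\Int D$, and $\xi$ points strictly outward along $\bdy D$, then $D$ is diffeomorphic to $N$.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemmas~\ref{L: splitting} and~\ref{L: link}, $N$ is obtained from $B(V,\psi)$ by attaching $k$-handles along disjoint framed $j$-spheres $L_1,\dots,L_m$ whose union $L$ lies in $E$. We allow $m=0$. Choose a metric on $U\times\Sp^1$ for which $E$ is totally geodesic. The normal exponential maps of the $L_i$, composed with small multiples of the framings, give attaching embeddings with disjoint images
\[
\iota_i\colon\Sp^j\times\{z\in\R^{n-k}\mid|z|<2\}\to U\times\Sp^1 .
\]
They satisfy $\iota_i^{-1}(E)=\{(\sigma,z)\mid z\in\Pi_\sigma\}$ for a smooth family of linear hyperplanes $\Pi_\sigma\subset\R^{n-k}$, which depends on $i$.

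\smallskip
\emph{Step 1: The manifold and the vector field.}
Attach an open collar to $V$ to obtain $V^+$, and extend $\psi$ to a proper function $V^+\to[0,\infty)$ without new critical points. Fix a smooth metric on $V^+$. For each $i$ take a copy $H_i$ of
\[
\{(x,y)\in\R^k\times\R^{n-k}\mid|x||y|<1\}.
\]
Let $Z$ be the union of $V^+\times\C$ and the $H_i$, where for $x\neq0$ we identify
\[
(x,y)\in H_i\quad\text{with}\quad\bigl(v,\theta/|x|\bigr),\qquad (v,\theta)=\iota_i\bigl(x/|x|,\,|x|y\bigr).
\]
This identification is a diffeomorphism between open sets. Since $|w|=1/|x|\to\infty$ as $x\to0$, the space $Z$ is Hausdorff, and so it is a smooth manifold. Define
\[
\xi=\nabla\psi+w\,\bdy_w\ \text{ on }V^+\times\C,\qquad \xi=-x\,\bdy_x+y\,\bdy_y\ \text{ on }H_i,
\]
where $w\,\bdy_w$, $x\,\bdy_x$ and $y\,\bdy_y$ are the real radial vector fields. The two definitions agree because $\nabla\psi=0$ on $U$. The zeros of $\xi$ are the points of $V_0\times\{0\}$ and the origins $o_i\in H_i$.

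\smallskip
\emph{Step 2: A Lyapunov function.}
Choose smooth functions as follows:
\begin{itemize}
\item $\tau\colon[0,\infty)\to[0,1)$ with $\tau'>0$, $\tau(s)=s/2$ for $s\leq1$, and $\tau(s)=1-1/s$ for $s\geq9$;
\item $\eta\colon[0,\infty)\to[0,1]$ non-decreasing, equal to $0$ on $[0,2]$ and to $1$ on $[3,\infty)$;
\item $\kappa\colon V^+\times\Sp^1\to[0,1]$ with zero set $L$, such that $\kappa\circ\iota_i=|z|^2$ for $|z|\leq1/2$, and $\kappa=1$ outside the sets $\iota_i(\{|z|<1\})$.
\end{itemize}
On $V^+\times\C$ put
\[
F(v,w)=\tfrac12\psi(v)+\tau(|w|^2)+\eta(|w|)\,|w|^2\,\kappa(v,w/|w|).
\]
Near $\{x=0\}\subset H_i$ this equals $1-|x|^2+|y|^2$, so $F$ extends smoothly to $Z$. It is proper. Indeed, along a sequence on which $F$ is bounded and $|w|\to\infty$ we have $\kappa\to0$, so a subsequence lies in some $H_i$ with $x\to0$ and $y$ bounded.

The function $\kappa(v,w/|w|)$ is constant along the orbits of $\xi$. It follows that $\xi F>0$ wherever $\xi\neq0$. Moreover $\{F\leq1/2\}=B(V,\psi)$, and the only critical points above this level are the $o_i$. They have index $k$ and value $1$, and the flow of $\xi$ attaches the corresponding handles by the embeddings $\iota_i$. Therefore
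\begin{equation}\label{E: sublevel}
\{F\leq2\}\cong N .
\end{equation}

\smallskip
\emph{Step 3: The set $K$.}
Choose a smooth function $r\colon E\setminus L\to[0,2)$ which vanishes outside a compact subset of $E$ and satisfies
\[
r(\iota_i(\sigma,z))=2+\frac1{\log|z|}\qquad\text{for }z\in\Pi_\sigma,\ 0<|z|\leq\tfrac13 .
\]
Note that $r>1$ at these points. Put $r=\infty$ on $L$, and define
\[
K=(V\times\{0\})\cup\{(v,t\theta)\mid(v,\theta)\in E,\ t\in\R,\ 0\leq t\leq r(v,\theta)\}\cup\{o_1,\dots,o_m\}.
\]
The open rays over $L_i$, together with $o_i$, form the core $\{y=0\}$ of $H_i$. All other points of $K$ have $|w|<2$. It follows that $K$ is compact and that $F\leq1$ on $K$.

We check that $K$ is thin. There are four kinds of points.

(a) Near $o_i$, the set $K$ is the submanifold $\{y=0\}$. Near $(v,0)$ with $v\in V\setminus U$, it is the submanifold with boundary $V\times\{0\}$.

(b) Near $(v,t\theta)$ with $t>0$ and $(v,\theta)\in E\setminus L$, it is a hypersurface with smooth boundary $\{t=r\}$.

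(c) Near $(v,t\theta)$ with $t>0$ and $(v,\theta)\in L_i$, use the coordinates $(\sigma,t,z)$ given by $\iota_i$. For $|z|<1/3$ the set $K$ is described by $z\in\Pi_\sigma$ and $|z|\leq\varphi(t)$, where
\[
\varphi(t)=e^{-1/(2-t)}\ \text{ for }t<2,\qquad\varphi(t)=0\ \text{ for }t\geq2 .
\]
Writing $z=(b,c)$ in a local orthonormal frame adapted to $\Pi_\sigma$, we obtain \eqref{E: model}.

(d) Near $(v_0,0)$ with $v_0\in U$, choose a smooth local square root $e(v)$ of $\ell(v)$, and write $w=(t+\sqrt{-1}\,c)\,e(v)$ with $t,c\in\R$. Then $K$ is given by
\[
c=0,\qquad -r_-(v)\leq t\leq r_+(v),\qquad\text{where }r_\pm(v)=r(v,\pm e(v)).
\]
If $(v_0,e(v_0))\in L$, then $r_+>1$ near $v_0$, and replacing $r_+$ by the constant $1$ does not change $K$ near $(v_0,0)$. The same applies to $r_-$. We may thus assume that $r_\pm$ are smooth. Now $b=t-(r_+-r_-)/2$ and $\varphi=(r_++r_-)/2$ give \eqref{E: model}.

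We record two further properties of $K$:
\begin{enumerate}[(i)]
\item\label{I: backward} $K$ is mapped into itself by the backward flow of $\xi$;
\item\label{I: forward} a point whose forward orbit stays in $\{F\leq2\}$ belongs to $K$.
\end{enumerate}
The first is clear from the definition. For the second, a point $(0,y)\in H_i$ with such an orbit has $y=0$. A point $(v,w)$ with such an orbit has $v\in V_0$, since $\psi$ is proper and has no positive critical values. Its orbit is then $s\mapsto(v,e^sw)$, on which $F$ is bounded only if $w=0$ or $\kappa(v,w/|w|)=0$. In both cases the point lies in $K$.

\smallskip
\emph{Step 4: The metric.}
Let $g_0$ be a smooth metric on $Z$ which is the product metric of $V^+\times\C$ near $V\times\{0\}$, and is $|dx|^2+|dy|^2$ near each $o_i$. By Lemma~\ref{L: thin} and Theorem~\ref{T: reach}, the unit normal vectors of $K$ form a compact set. At a zero of $\xi$, such a vector $\nu$ is tangent to the $w$-plane or to the $y$-space, since $K$ contains $V\times\{0\}$ and the cores. Hence $(\Lie_\xi g_0)(\nu,\nu)=2$ there. At all other points $\xi F>0$.

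A conformal change does not affect the normal directions of $K$, and for $g=e^{\Lambda F}g_0$ we have
\[
\Lie_\xi g=e^{\Lambda F}\bigl(\Lambda\,(\xi F)\,g_0+\Lie_\xi g_0\bigr).
\]
By compactness we can fix $\Lambda$ so large that $(\Lie_\xi g)(\nu,\nu)>0$ for all non-zero normal vectors $\nu$. From now on we use $g$. If $R$ is small, then $\{d_K\leq R\}$ is compact, lies in $\{F<2\}$ and in the neighborhood given by Theorem~\ref{T: reach}, and $(\Lie_\xi g)(\gamma',\gamma')>0$ along every unit speed geodesic $\gamma\colon[0,R]\to Z$ starting normally to $K$.

Let $0<s=d_K(p)<R$, and let $\gamma$ be the shortest geodesic from $K$ to $p$. By \eqref{I: backward}, the vector $-\xi(\gamma(0))$ lies in the tangent cone of $K$, so $\langle\xi,\gamma'(0)\rangle\geq0$. Thus
\[
(\xi d_K)(p)=\langle\xi,\gamma'(s)\rangle=\langle\xi,\gamma'(0)\rangle+\frac12\int_0^s(\Lie_\xi g)(\gamma',\gamma')>0 ,
\]
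which proves \eqref{I: A}.

Let $D$ be as in \eqref{I: B}. No orbit crosses $\bdy D$ or $\{F=2\}$ twice. By \eqref{I: forward}, each orbit through $\bdy D$ reaches $\{F=2\}$. Conversely, the backward orbit of a point of $\{F=2\}$ stays in a compact set and accumulates only at zeros of $\xi$. These lie in $K\subset\Int D$, so the orbit crosses $\bdy D$. Hence the flow identifies $\{F\leq2\}\setminus\Int D$ with $\bdy D\times[0,1]$, and $D\cong N$ by \eqref{E: sublevel}.
\end{proof}

\subsection{Straightening the level sets}

The level sets of $d_K$ are only $C^{1,1}$. We first approximate one of them by a smooth hypersurface, keeping a collar of definite width.

\begin{lemma}\label{L: collar}
In the situation of Proposition~\ref{P: spine}, put $f=d_K-R/2$. There is $0<\delta<R/8$ such that for each $\varepsilon>0$ there is a domain $D\subset\{f<\varepsilon\}$ as in \eqref{I: B} with the following property. The outward normal exponential map of $\Sigma=\bdy D$ embeds $\Sigma\times[-\delta,\delta]$ in $\{0<d_K<R\}$, and if $x$ denotes the coordinate in $[-\delta,\delta]$, then $|f-x|<\varepsilon$ and $\bdy_xf>0$ on this collar.
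\end{lemma}

\begin{proof}
Using a partition of unity and convolution, choose smooth functions $f_i$ near the shell $\{|f|\leq R/4\}$ which converge to $f$ in $C^1$ and have uniformly bounded Hessians. For large $i$ we have $|\nabla f_i|\geq1/2$ and $\xi f_i>0$ on the shell. The hypersurfaces $\Sigma_i=\{f_i=0\}$ converge to $\{f=0\}$ and bound domains $D_i$ as in \eqref{I: B}.

At the midpoint of two nearby points $q,q'\in\Sigma_i$ we have $|f_i|\leq C\,d(q,q')^2$, with $C$ independent of $i$. So the $\Sigma_i$ satisfy the hypothesis of Lemma~\ref{L: midpoint} with uniform constants. Hence there is $0<\delta<R/8$ such that every point within distance $2\delta$ of $\Sigma_i$ has a unique shortest geodesic to $\Sigma_i$. The normal exponential map therefore embeds $\Sigma_i\times[-\delta,\delta]$.

The integral curves of $\nabla f$ are geodesics along which $f$ grows with unit speed. On $\Sigma_i$, both $f$ and the difference between the unit normal and $\nabla f$ tend to $0$ uniformly. By continuity of the geodesic flow, $f-x\to0$ and $\bdy_xf\to1$ uniformly on $\Sigma_i\times[-\delta,\delta]$. Take $D=D_i$ for large $i$.
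\end{proof}

The next lemma is the analytic core of the proof. In the variables $(f\pm x)/2$, the equation $|\nabla f|=1$ becomes an evolution equation which is homogeneous quadratic in the space derivatives. This allows us to slow the evolution down until it stops, at the cost of a change of metric which involves $f$ but not its derivatives.

\begin{lemma}\label{L: straighten}
For each $\delta>0$ there is $0<\varepsilon<\delta$ with the following property. Let $\Sigma$ be a closed manifold and let $g=dx^2+h_x$ be a smooth metric on $\Sigma\times[-\delta,\delta]$. Let $f$ be a $C^{1,1}$ function with
\[
|df|_g=1,\qquad\bdy_xf>0,\qquad|f-x|<\varepsilon ,
\]
and let $h^*$ be any smooth metric on $\Sigma$. Then there are a $C^{1,1}$ metric $\tilde g$ and a $C^{1,1}$ function $\tilde f$ on $\Sigma\times[-\delta,\delta]$ such that $|d\tilde f|_{\tilde g}=1$ and
\[
(\tilde g,\tilde f)=(g,f)\ \text{ near }\Sigma\times\{-\delta\},\qquad(\tilde g,\tilde f)=(dx^2+h^*,\,x)\ \text{ near }\Sigma\times\{\delta\}.
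\]
\end{lemma}

\begin{proof}
We begin with two auxiliary functions which depend only on $\delta$. Choose a smooth $\alpha\colon\R\to\R$ with $0\leq\alpha'\leq1$, $\alpha(t)=t$ for $t\leq0$, and $\alpha'(t)=0$ for $t\geq\delta/8$. Put
\[
T(t,\mu)=t+\alpha'(t)\,\mu ,
\]
and fix $0<\varepsilon<\delta/100$ such that $T_t=1+\alpha''\mu\geq1/2$ for $|\mu|\leq\varepsilon$. On this strip let $X(t,\mu)$ be the solution of
\begin{equation}\label{E: transport}
T_tX_\mu+\alpha'X_t=0,\qquad X(t,0)=t .
\end{equation}
Thus $X(t,\mu)$ is the value at $\mu=0$ of the solution of $dt/d\mu=\alpha'/T_t$ through $(t,\mu)$. The right hand side of this equation is smooth and bounded by $2$, so $X$ is smooth on the strip and $X_t>0$. Moreover,
\begin{equation}\label{E: ends}
(T,X)=(t+\mu,\,t-\mu)\ \text{ for }t\leq-\delta/4,\qquad(T,X)=(t,t)\ \text{ for }t\geq\delta/8 .
\end{equation}

Now put $s=(f+x)/2$ and $u=(f-x)/2$, and denote points of $\Sigma$ by $z$. Since $\bdy_xs>1/2$ and $|s-x|<\varepsilon$, the map $(z,x)\mapsto(z,s)$ is a $C^{1,1}$ diffeomorphism onto a set containing $\Sigma\times[-\delta/2,\delta/2]$. We regard $u$ as a $C^{1,1}$ function of $(z,s)$. Then $f=s+u$, $x=s-u$ and $1-u_s>0$, so
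\[
df=\frac{1+u_s}{1-u_s}\,dx+\frac2{1-u_s}\,d_zu .
\]
Hence $|df|_g=1$ is equivalent to
\begin{equation}\label{E: HJ}
u_s=-|d_zu|^2 ,
\end{equation}
where the norm is taken with respect to $h_{s-u}$.

On $\Sigma\times[-\delta/2,\delta/2]$, with coordinates $(z,t)$, define
\[
\hat u(z,t)=u(z,\alpha(t)),\qquad\tilde x=X(t,\hat u),\qquad\tilde f=T(t,\hat u).
\]
From now on $T_t$ and $X_t$ are evaluated at $(t,\hat u)$. Put
\[
\omega=d_z\hat u,\qquad\hat h=h_{\alpha(t)-\hat u},\qquad q=\frac{(\alpha')^2\,|\omega|_{\hat h}^2}{T_t}\geq0 .
\]
By \eqref{E: HJ} we have $\hat u_t=-\alpha'|\omega|^2_{\hat h}$. Together with \eqref{E: transport}, this gives
\[
d\tilde x=X_t\Bigl((1+q)\,dt-\frac{\alpha'}{T_t}\,\omega\Bigr),\qquad d\tilde f=T_t(1-q)\,dt+\alpha'\omega .
\]
In particular $\bdy_t\tilde x>0$, so $(z,t)\mapsto(z,\tilde x)$ is a $C^{1,1}$ diffeomorphism onto a region in $\Sigma\times[-\delta,\delta]$. We regard $t$, $\hat u$ and $\tilde f$ as $C^{1,1}$ functions on this region, with $\tilde x$ as the coordinate $x$. Eliminating $dt$, we find
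\[
d\tilde f=\frac{1-q}{1+q}\cdot\frac{T_t}{X_t}\,dx+\frac{2\alpha'}{1+q}\,\omega .
\]
Define
\[
\tilde g=\Bigl(\frac{T_t}{X_t}\Bigr)^2dx^2+T_t\,\hat h .
\]
The coefficients of $\tilde g$ in the coordinates $(z,x)$ are smooth functions of $z$, $t$ and $\hat u$. Hence $\tilde g$ is $C^{1,1}$. Furthermore,
\[
|d\tilde f|^2_{\tilde g}=\frac{(1-q)^2+4q}{(1+q)^2}=1 .
\]

By \eqref{E: ends}, the region is bounded by $\{s=-\delta/2\}$ and $\{x=\delta/2\}$. Where $t\leq-\delta/4$ we have $t=s$ and $(\tilde g,\tilde f)=(g,f)$, so we may extend by $(g,f)$ below the region. Where $t\geq\delta/8$ we have $\tilde f=x$ and $\tilde g=dx^2+h'$, for a $C^{1,1}$ metric $h'$ on $\Sigma$ which does not depend on $x$. For $x\geq\delta/2$ we extend by
\[
\tilde f=x,\qquad\tilde g=dx^2+(1-\lambda(x))\,h'+\lambda(x)\,h^* ,
\]
where $\lambda$ is smooth, takes values in $[0,1]$, vanishes near $\delta/2$ and equals $1$ near $\delta$.
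\end{proof}

Putting these results together we get the following.

\begin{theorem}\label{T: half}
Let $N$ be a connected $n$-dimensional $k$-handlebody, and let $h^*$ be a smooth metric on $\bdy N$. Then there are a $C^{1,1}$ metric on $N$ and a continuous function $\rho\colon N\to[0,a]$, for some $a>0$, such that:
\begin{enumerate}[(i)]
\item $K=\rho^{-1}(0)$ is a thin subset of $\Int N$, and near $K$ the metric is smooth and $\rho=d_K$;
\item on $N\setminus K$ the function $\rho$ is $C^{1,1}$ and $|\nabla\rho|=1$;
\item $\rho^{-1}(a)=\bdy N$, and on a smooth collar of $\bdy N$ with coordinate $\rho$ the metric is $d\rho^2+h^*$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $Z$, $K$ and $R$ from Proposition~\ref{P: spine}, then $\delta$ from Lemma~\ref{L: collar}, then $\varepsilon$ from Lemma~\ref{L: straighten}, and finally $D$ from Lemma~\ref{L: collar}. The union of $D$ and the collar $Q=\Sigma\times[-\delta,\delta]$ is diffeomorphic to $D$, and we identify it with $N$. On $Q$ use the metric $\tilde g$ and put $\rho=\tilde f+R/2$. Elsewhere keep the metric of $Z$ and put $\rho=d_K$. Let $a=R/2+\delta$.

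It remains only to check the range of $\rho$. Outside $Q$ we have $\rho<R/2+\varepsilon<a$. The function $\tilde f$ has no critical points, so it attains its extrema only on $\bdy Q$. It equals $\delta$ on the outer boundary, and is within $\varepsilon$ of $-\delta$ on the inner one. As $\delta+\varepsilon<R/2$, we get $0<\rho\leq a$ on $Q$, with equality exactly on $\bdy N$.
\end{proof}

\section{Proof of Theorem~\ref{T: main}}

We now glue two handlebodies with the metrics given by Theorem~\ref{T: half}.

\begin{proof}[Proof of Theorem~\ref{T: main}]
Choose a handle decomposition of $M$, ordered by index, with one $0$-handle and one $n$-handle. Let $N_0$ be the union of the handles of index at most $k=\lfloor n/2\rfloor$, and let $N_1$ be the closure of its complement. Turned upside down, the handles of $N_1$ have index at most $n-k-1\leq k$. So $N_0$ and $N_1$ are connected $k$-handlebodies. Their common boundary $\Sigma$ is connected, because $N_0$ is obtained from it by attaching cells of dimension at least $n-k\geq2$.

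Fix a smooth metric $h^*$ on $\Sigma$. Theorem~\ref{T: half} provides metrics on the $N_i$ and functions $\rho_i\colon N_i\to[0,a_i]$. Glue $N_0$ to $N_1$ along $\Sigma$ using the product collars. By uniqueness of collars the result is diffeomorphic to $M$, and it carries a $C^{1,1}$ metric. Define
\[
P=\rho_0\ \text{ on }N_0,\qquad P=a_0+a_1-\rho_1\ \text{ on }N_1 .
\]
This function is smooth near $\Sigma$. Its extremal fibers are thin, hence nowhere dense. Away from them $P$ is $C^{1,1}$ with $|\nabla P|=1$. The fiber $P^{-1}(a_0)=\Sigma$ is connected. By Lemma~\ref{L: criterion}, $P$ is a submetry onto $[0,a_0+a_1]$ with connected fibers. Rescaling the metric finishes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C: classification}]
By Theorem~\ref{T: main} we need only consider surfaces. On the round $\Sp^2$ and $\R P^2$ the distance to a point is a submetry onto an interval. Flat tori and flat Klein bottles admit Riemannian submersions onto circles.

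Conversely, let $P\colon M\to Y$ be a non-trivial submetry from a closed surface. Then $Y$ is a compact one-dimensional Alexandrov space, that is, a circle or an interval. Away from the endpoints $P$ is a $C^{1,1}$ Riemannian submersion \cite[Theorems~1.2 and~1.6]{KL}. If $Y$ is a circle, then $M$ has a nowhere vanishing vector field and $\chi(M)=0$.

If $Y=[0,a]$, then the fibers $K_0$ and $K_1$ over the endpoints are nowhere dense, and they have positive reach \cite[Theorem~1.1]{KL}. A compact nowhere dense set of positive reach in a surface is a finite disjoint union of points, arcs and circles (see \cite{RZ} and \cite[\S1.3]{Suk}). The fiber $P^{-1}(a/2)$ is a union of circles, and the two pieces into which it cuts $M$ deformation retract onto $K_0$ and $K_1$ along the gradient lines of $P$. Hence $\chi(M)=\chi(K_0)+\chi(K_1)\geq0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C: function}]
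Rescale the submetry constructed above so that its base is $[0,\pi]$, and put $\phi=\cos P$. Near an extremal fiber $K$ we have $\phi=\pm\cos d_K$, which is a smooth function of $d_K^2$. So $\phi$ is $C^{1,1}$ by Theorem~\ref{T: reach}, and $|\nabla\phi|^2=\sin^2P=1-\phi^2$.
\end{proof}

\begin{rmk}\label{R: smooth}
The metric in Theorem~\ref{T: main} is smooth outside the two collars on which Lemma~\ref{L: straighten} is used. Our method cannot remove this exception. For a smooth metric, the smoothness of the fiber $\Sigma$ would pass along the normal geodesics to all regular fibers, and then the submetry would be transnormal by \cite[Theorem~1.4]{LW}.
\end{rmk}

\end{document}
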